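# Path modes from one walk around the tree

Claude

*Autonomous unpublished manuscript*

**Abstract.** Krizanc, Morin and Smid showed that mode queries on labelled lists and trees can be answered in $O(n^\varepsilon\log n)$ time with $O(n^{2-2\varepsilon})$ space. We give a short proof that uses only a depth-first walk, a table and binary search. It treats lists and trees together, does not decompose the tree, and relies on no cited result. The same argument gives their constant-time theorem and, with standard word-RAM tools, a short proof of the best known query bound.

## 1. Results and background

Let $T$ be a tree with $n\ge4$ labelled nodes. A *path mode query* gives two nodes and asks for a most frequent label on the path between them, endpoints included. A list is the case where $T$ is a path. We use a RAM with $w=\Omega(\log n)$ bits per word. Space is counted in words, and query times are worst case.

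The main theorem of Krizanc, Morin and Smid is the following tradeoff. It is Theorem 1 (lists) and Theorem 3 (trees) in the arXiv version of [1].

**Theorem A.** *For every $0<\varepsilon\le 1/2$, there is a data structure of size $O(n^{2-2\varepsilon})$ that answers path mode queries on lists and trees in $O(n^\varepsilon\log n)$ time.*

Their results on medians are independent of this theorem and are not treated here.

**Best previous results.** On lists, the logarithmic factor was removed by Petersen [2] for $\varepsilon<1/2$, and by Durocher and Morrison [3] for $\varepsilon\le1/2$. Chan, Durocher, Larsen, Morrison and Wilkinson [4] obtained time $O(\sqrt{n/w})$ in linear space. On trees, Durocher, Shah, Skala and Thankachan [5] obtained time $O(\sqrt{n/w}\,\log\log n)$ in linear space. In 2026, Rața [6] improved this to $O(\sqrt{n/w})$.

**What is new.** The contribution is a simpler proof. The list case already had an elementary proof, and on lists our structure is close to that of [1]. The work in Theorem A lies in the tree case. The simplest earlier proof of the full theorem that I know is the original one, which compares with ours as follows.

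| Task | Proof in [1] | This proof |
|---|---|---|
| Handle large degrees | Make the tree binary, using dummy labels | Not needed |
| Form blocks | Apply an edge-separator theorem recursively | Cut an array into equal pieces |
| Count a label above a node | Build a contracted tree per label, and search it through an interval labelling | Search the history of a counter |
| Find the top of the path | Cite a lowest-common-ancestor structure | Scan two blocks and read one table entry |

The faster structures need more machinery. That of [5] uses a set of marked nodes closed under lowest common ancestors. That of [6] uses three nested tree partitions, a virtual tree per label and level ancestors, and divides the labels into ten classes.

Section 2 is the entire proof of Theorem A. Its one lemma holds for any two intervals of the walk, whatever their lengths or overlap. Section 3 uses this freedom to prove the following stronger bound, with two cases in place of ten.

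**Theorem B.** *For every integer $1\le s\le n$, path mode queries can be answered in $O(s+\log n)$ time with $O(n+n^2/(s^2w))$ space.*

Taking $s=\lceil\sqrt{n/w}\,\rceil$ gives Rața's space and query bounds whenever $w\le n/\log^2n$, in particular for $w=\Theta(\log n)$. I do not claim his preprocessing bound.

**Credit for ideas.** Tabulating pairs of blocks and then testing candidates is from [1]. Tabulating the best label that avoids the end blocks comes from work on least frequent elements [7, 5], and also appears in [6]. Viewing lowest common ancestors as depth minima of a walk is standard [8]. Counter histories are the "fat nodes" of [9]. Cutting a tree walk into blocks is folklore for offline queries ("Mo's algorithm on trees").

## 2. Proof of Theorem A

Rename the labels $1,\dots,\sigma$, where $\sigma\le n$, and keep an array to translate them back. Root $T$ anywhere and walk around it depth first, crossing each edge once down and once up. Let
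$$v_0,v_1,\dots,v_{m-1},\qquad m=2n-1,$$
be the nodes visited, with repetitions. We call the indices *times*. Store the depth and the label $\ell_t$ of each $v_t$, and one time of visit for each node. A query thus becomes a pair of times $i\le j$.

Let $f_x(i,j)$ be the number of nodes labelled $x$ on the tree path between $v_i$ and $v_j$. In a set of labels, the *best for $(i,j)$* is the one with the largest $f_x(i,j)$, with ties going to the smaller label. The best of all labels is a mode.

### Candidates

For an interval $I$ of times, put $L(I)=\{\ell_t:t\in I\}$.

**Lemma 1.** *Let $I,J$ be any intervals of times. If $x\notin L(I)\cup L(J)$, then $f_x$ is constant on $I\times J$.*

*Proof.* The nodes $v_t$ and $v_{t+1}$ are adjacent. Moving one end of a path from $v_t$ to $v_{t+1}$ therefore either adds $v_{t+1}$ to the path or removes $v_t$ from it. If both times lie in $I$, or both lie in $J$, neither node is labelled $x$. ∎

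Hence the best label outside $L(I)\cup L(J)$ is the same for all $(i,j)\in I\times J$. Call it $M(I,J)$. It is undefined if there are no such labels, and undefined entries are always skipped. By definition,

$$\text{for all }(i,j)\in I\times J,\text{ the best label lies in }L(I)\cup L(J)\cup\{M(I,J)\}.\tag{1}$$

### Counting

Let $d_x(t)$ be the number of nodes labelled $x$ on the path from the root to $v_t$. Each step of the walk changes exactly one of these counters, namely the one for the label of the deeper of the two nodes.

The *history* of $x$ is the array of records $(t,d_x(t))$, in time order, for $t=0$ and for each $t$ with $d_x(t)\ne d_x(t-1)$. All histories together contain $\sigma+m-1<3n$ records. A binary search in the history of $x$ gives any $d_x(t)$.

Let $k$ be a time of minimum depth in $[i,j]$. Then $v_k$ is the lowest common ancestor $z$ of $v_i$ and $v_j$. Indeed, between times $i$ and $j$ the walk must pass through $z$. It also stays in the subtree of $z$, because it never re-enters a subtree it has left. Adding the two root paths and removing their common part, except for one copy of $z$, gives

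$$f_x(i,j)=d_x(i)+d_x(j)-2d_x(k)+[\ell_k=x].\tag{2}$$

Here the bracket is $1$ if $\ell_k=x$ and $0$ otherwise.

### The data structure

Store the histories. Cut the times into consecutive blocks of length $s$, the last possibly shorter. For each pair of blocks $I,J$, store $M(I,J)$ and a time $Z(I,J)$ of minimum depth strictly between the two blocks, if there is one. The total space is $O(n+n^2/s^2)$.

To answer a query $i\le j$, let $I$ and $J$ be the blocks containing $i$ and $j$. They may be equal.

1. Find $k$ by comparing the depths at $Z(I,J)$ and at the times in $[i,j]\cap(I\cup J)$.
2. Evaluate (2) for the at most $2s+1$ labels in (1), and return the best.

The answer is correct by (1). The first step takes $O(s)$ time and the second takes $O(s\log n)$. Put $s=\lceil n^\varepsilon\rceil$. Since $\varepsilon\le1/2$, the space is $O(n^{2-2\varepsilon})$. This proves Theorem A. ∎

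## 3. Further consequences

Nothing in this section is needed for Theorem A.

### 3.1 Construction time

Theorem A makes no claim about preprocessing, but the table is easy to build. The entries $Z(I,J)$ are running minima of the blocks' minimum depths.

For a row of $M$, fix $i\in I$ and move $j$ along the whole walk. Keep the path from $v_i$ to $v_j$ on a stack, and keep the labels in a balanced search tree, best first. Each step changes one count. On entering a block $J$, find $M(I,J)$ among the first $2s+1$ labels. A row costs $O(n\log n)$ time, so the total is $O((n^2/s)\log n)$.

### 3.2 Constant query time

The other mode theorem of [1], its Theorem 2, is stated for lists. It follows at once from (1), for trees as well. For lists, a smaller space bound is known [10].

**Corollary.** *Path mode queries can be answered in $O(1)$ time with $O(n^2\log\log n/\log n)$ space.*

*Proof.* Take $s=\lceil\log_2 n\rceil$ and store the walk and the table $M$. For every pair $(i,j)$, record which candidate in (1) is best: an offset in $I$, an offset in $J$, or $M(I,J)$. There are at most $2s+1$ choices, so this takes $O(\log\log n)$ bits per pair. Pack these fixed-length entries into words. ∎

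### 3.3 Proof of Theorem B

We use three standard static structures. Each stores $q$ word-sized items in $O(q)$ space.

- **Range minima [8].** A position of the minimum in any subarray can be found in $O(1)$ time.
- **Perfect hashing [11].** A key can be looked up, with its associated word, in $O(1)$ time.
- **Fusion trees [12].** The largest stored key not exceeding a given integer can be found, with its associated word, in $O(1+\log q/\log w)$ time.

Keep the walk and the histories. Build range-minimum structures on the depths and on the counter values of each history. This takes $O(n)$ space and gives $k$ in constant time. Any single label can still be counted in $O(\log n)$ time by (2).

Put $\lambda=\lceil\log_2n\rceil$. Cut the times in three ways:

- *small* blocks of length $\lceil s/\lambda\rceil$;
- *medium* blocks of length $s$;
- *large* blocks of length $s\lambda w$.

Write $I^-,I,I^+$ for the small, medium and large blocks containing $i$, and $J^-,J,J^+$ for those containing $j$.

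The use of three scales, with a few slowly counted candidates and many quickly counted ones, follows Rața [6]. The next lemma is a variant of the multilevel table compression of [5].

**Lemma 2.** *With $O(n+n^2/(s^2w))$ space, given medium blocks $I,J$, we can in $O(\log n)$ time find a medium block $K$ with $M(I,J)\in L(K)$, or report that $M(I,J)$ is undefined.*

*Proof.* Let level $h=0,1,\dots$ consist of the blocks of length $2^hs$. Stop at the first level that has a single block. Consider blocks $A,B$ at a level $h$ below the top, and let $A',B'$ be the blocks containing them at level $h+1$. For $(A,B)$, store one of the following.

- If $M(A,B)$ is undefined, store "none".
- If $M(A,B)\in L(A')\cup L(B')$, store the relative position in $A'\cup B'$ of a medium block containing that label.
- Otherwise store "up".

In the last case $M(A,B)=M(A',B')$. This is because the best label of a set is also the best label of any subset containing it.

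An entry has at most $2^{h+2}+2$ possible values, so it fits in $h+3$ bits. The total number of bits is
$$O\Big(\sum_{h\ge0}(h+3)\,\frac{n^2}{4^hs^2}\Big)=O(n^2/s^2),$$
and we pack them into words.

To answer, start at $(I,J)$ and follow "up" entries, which preserve the label. The top block contains every label, so no entry on the level just below it says "up". The search therefore ends within $O(\log n)$ steps. ∎

Call a label *shared* if it lies in $L(I^+)\cap L(J^+)$.

**Lemma 3.** *With $O(n)$ space, and after $O(s)$ work for a query $(i,j)$, we can test in $O(1)$ time whether a given label $x$ is shared and, if so, compute $f_x(i,j)$.*

*Proof.* Let $r_x(t)$ be the number of changes of $d_x$ up to and including time $t$. This is the index, counted from zero, of the record in force at time $t$.

For each large block $B$ and each $x\in L(B)$, list the pairs $(a,r_x(a))$ as $a$ runs through the starting times of the medium blocks in $B$. Keep the first pair, and each pair whose value $r_x(a)$ differs from the preceding one. Put the kept pairs in a fusion tree keyed by $a$. It has at most $\lambda w=O(w^2)$ keys, so a search takes $O(1)$ time. A perfect hash table for $B$ maps each $x\in L(B)$ to its fusion tree. These hash tables also test whether a label is shared.

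Charge each kept pair other than the first to a step that changes $d_x$ since the preceding starting time. Each step changes only one counter, so $B$ has at most $|L(B)|+|B|\le2|B|$ kept pairs. The total space is $O(n)$.

Given a query, let $a$ be the start of $I$. Scan the fewer than $s$ steps from time $a$ to time $i$, and tally in a scratch array how often each counter changes. For shared $x$, the index $r_x(i)$ is its tally plus $r_x(a)$, which the fusion tree supplies. Do the same for $j$ with a second array. After the query, clear both arrays by repeating the scans.

The records $r_x(i)$ and $r_x(j)$ give $d_x(i)$ and $d_x(j)$. Every node visited during $[i,j]$ lies in the subtree of $v_k$, so
$$d_x(k)=\min_{i\le t\le j}d_x(t).$$
This is the minimum counter value among records $r_x(i),\dots,r_x(j)$, and one range-minimum query finds it. Now apply (2). ∎

*Proof of Theorem B.* Store the structures of Lemmas 2 and 3. Also store $M$ explicitly for every pair consisting of one small and one large block. The number $p$ of small blocks is at most $m$, and is also $O(n\lambda/s)$. So this table has size
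$$O\big(p\,(1+n/(s\lambda w))\big)=O\big(n+n^2/(s^2w)\big).$$

For a query, obtain $K$ from Lemma 2, taking it to be empty if $M(I,J)$ is undefined. Return the best of the following candidates.

- **(a)** The shared labels in $L(I)\cup L(J)\cup L(K)$. By Lemma 3, finding and counting them takes $O(s)$ time.
- **(b)** The labels in $L(I^-)\cup L(J^-)$, together with $M(I^-,J^+)$ and $M(I^+,J^-)$. Counting these $O(1+s/\lambda)$ labels by binary search takes $O(s+\log n)$ time.

Let $x$ be the best of all labels for $(i,j)$. If $x$ is shared, then (1) applied to $(I,J)$ puts it in (a). Otherwise, by symmetry, suppose $x\notin L(J^+)$. Then (1) applied to $(I^-,J^+)$ gives $x\in L(I^-)$ or $x=M(I^-,J^+)$, so $x$ is in (b). ∎
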